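\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\lcm}{lcm}

\title{MDS Codes with Bandwidth-Optimal Evaluation of Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regenerating codes recover a failed node from a small fraction of the content of the other nodes. We study the more general task of evaluating a linear function of the stored data that is chosen only after encoding. For codes of length $n$ and constant rate, the scheme of Shutty and Wootters downloads $O(n/\log n)$ times the size of a node. We show that over large alphabets a constant number of node sizes suffices, and we determine this number. For systematic $[n,k]$ MDS codes, the optimal bandwidth for evaluating $h$ arbitrary linear functions from any $d$ nodes is $hd/(d-k+h)$, which is also the cost of repairing $h$ nodes. Further, we give explicit array codes that attain this value exactly for coefficients in a subfield. We also give explicit scalar codes, over every sufficiently large finite field, that evaluate any one linear function with bandwidth arbitrarily close to $d/(d-k)$.
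\end{abstract}

\section{Introduction}

A distributed storage system encodes $k$ data symbols into $n$ symbols and places each on its own node. The code is usually \emph{systematic}, so that the data can be read without decoding. If it is also \emph{maximum distance separable} (MDS), any $k$ nodes determine the data. The drawback of such a code appears when a client needs something that no available node stores. The obvious method then downloads $k$ nodes, even if the result has the size of only one.

For one such task, the repair of failed nodes, this drawback can be removed. Recovering $h$ nodes from $d$ helper nodes requires a download of at least
\begin{equation}\label{eq:cutset}
\frac{hd}{d-k+h}
\end{equation}
node sizes \cite{dimakis,cadambe}. This \emph{cut-set bound} is approached by interference alignment \cite{cadambe} and met by the \emph{minimum storage regenerating} (MSR) array codes of Ye and Barg \cite{yebarg}. For Reed--Solomon (RS) codes, there are low-bandwidth schemes over small fields \cite{gw} and schemes meeting \eqref{eq:cutset} over very large fields \cite{tyb}.

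Repair is one of many linear tasks. A client may want a weighted sum of the stored data, or a parity symbol of another code. Shutty and Wootters \cite{sw} therefore asked for the bandwidth needed to evaluate an \emph{arbitrary} linear function. For full-length RS codes of rate $1-\epsilon$ in constant characteristic, with a fraction $\epsilon'<\epsilon$ of the nodes unavailable, they gave a scheme that downloads $O(n/(\epsilon-\epsilon'))$ bits. At constant rate this is $O(n/\log n)$ node sizes, whereas \eqref{eq:cutset} is a constant. We know of no better bound for systematic MDS codes of high rate, over any alphabet. It has thus been open whether evaluation is inherently more expensive than repair. We show that it is not.

The obstacle is the number of tasks. The constructions of \cite{cadambe,yebarg,tyb} start from a fixed list of tasks and reserve a variable, a digit of the row index, or a subfield for each of them. Over an alphabet of size $Q$ there are $Q^k$ linear functions, so enlarging the alphabet lengthens the list. Moreover, the coefficients of a function may depend on the coefficients of the code.

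Our starting point is an idea of Holzbaur, Puchinger, Yaakobi, and Wachter-Zeh \cite{hpyw}, who needed a partial MDS code to remain MSR after any admissible puncturing. They made each row of a Ye--Barg array a Gabidulin codeword, so that linear operations over the base field act on the code locators. They then used a set of locators that is closed under all operations in question. We use the same principle for a different group: if the locators are closed under \emph{translations}, then every linear function can be treated like a failed node.

Several other problems are related. Kiah \emph{et al.} \cite{kiah} evaluate weighted sums of a limited number of RS-coded symbols, and Blackwell and Wootters \cite{bw} prove limitations for quadratic functions. Convertible codes \cite{maturana,wanghu} compute new parities with optimal bandwidth, but the final code is designed together with the initial one. Coded computation \cite{yu} evaluates functions cheaply by storing the data in a non-systematic layout, see Remark~\ref{rem:nonsystematic}.

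\subsection{Contributions and Outline}

In Section~\ref{sec:prelim}, we define the problem and extend the cut-set bound to the evaluation of linear functions on arbitrary codes.

In Section~\ref{sec:array}, we construct MDS array codes on which every $h$ linear functions with coefficients in a fixed subfield can be evaluated with bandwidth exactly \eqref{eq:cutset}, provided that $h$ divides $d-k$.

In Section~\ref{sec:scalar}, we allow all coefficients, as in \cite{sw}. Over every sufficiently large finite field, including prime fields, we give an explicit scalar MDS code that evaluates any linear function with bandwidth
\begin{equation*}
(1+\delta)\frac{d}{d-k}.
\end{equation*}
For $d=n$ and rate $1-\epsilon$, this is $(1+\delta)/\epsilon$. We also show that, in odd characteristic, scalar codes with linear schemes and equal downloads cannot approach \eqref{eq:cutset}.

In Section~\ref{sec:systematic}, we close the remaining gap with codes that are linear over a subfield. A single systematic MDS code comes arbitrarily close to \eqref{eq:cutset} for all $h$, all $d$, and all linear functions. This determines the optimal bandwidth over large alphabets (Corollary~\ref{cor:main}).

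In Section~\ref{sec:discussion}, we compare the constructions. All of them need alphabets much larger than those of \cite{sw}, and none of them is an RS code.

Besides the idea of \cite{hpyw}, we use three known tools. Nearly invariant sets of monomials come from asymptotic interference alignment \cite{cadambe}. Their realization by traces and powers of one field element follows \cite{gw,yebargRS}. Sending intervals in place of traces in large characteristic follows Con and Tamo \cite{contamo}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[a]=\{1,\dots,a\}$ and $r=n-k$, and we assume $1\le k<n$. Logarithms are to base $2$. For matrices, $H_{I,J}$ is the submatrix with rows $I$ and columns $J$. For $x\in\mathbb{R}/\mathbb{Z}$, the distance to the nearest integer is $\|x\|$. We use the Schwartz--Zippel lemma: a nonzero polynomial of total degree $a$ over a field with $Q$ elements vanishes on at most a fraction $a/Q$ of all points.

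\subsection{Definitions}

\begin{definition}[Storage code]
Let $\F$ be a field with $Q$ elements. An $[n,k]$ storage code maps data $x\in\F^k$ to a word $c\in\F^n$, and node $j$ stores $c_j$. It is \emph{systematic} if $c_j=x_j$ for $j\in[k]$, \emph{MDS} if any $k$ of the $c_j$ determine $x$, and \emph{scalar} if it is $\F$-linear. An $[n,k;\ell]$ \emph{array code} consists of $\ell\times n$ arrays over $\F$, and node $j$ stores column $j$.
\end{definition}

A scalar MDS code always has a systematic encoder, and the choice of linear encoder does not change the set of linear functions of the data.

\begin{definition}[Evaluation scheme]\label{def:scheme}
Let $f$ be a function of the data, and let each node have $Q'$ possible contents. A \emph{$d$-helper scheme for $f$ with download $\beta$} consists of maps $g_1,\dots,g_n$, each taking at most $(Q')^{\beta}$ values, such that for every $\cD\subseteq[n]$ with $|\cD|=d$ the messages $g_j(c_j)$, $j\in\cD$, determine $f$. Its \emph{bandwidth} is $d\beta$.

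The \emph{$(h,d)$-download} of a storage code is the least $\beta$ such that every function $x\mapsto\Lambda x$ with $\Lambda\in\F^{h\times k}$ has a $d$-helper scheme with download $\beta$.
\end{definition}

The messages do not depend on $\cD$, so the client may use the first $d$ that arrive. Also, $d+2e$ messages determine $f$ if at most $e$ of them are wrong, because any two explanations agree on $d$ messages.

\begin{remark}\label{rem:nonsystematic}
The problem is easy for codes that need be neither systematic nor scalar, by the usual method of coded computation \cite{yu}. Write the elements of $\F$ as polynomials of degree less than $k$ over a subfield of index $k$ with at least $n$ elements. Let node $j$ store the values of all $k$ data polynomials at the $j$-th point. Cut the coefficients of the function into pieces of degree at most $d-k$. Each piece yields a sum of products of degree less than $d$, so the download is $\lceil k/(d-k+1)\rceil/k$. However, no node then holds a data symbol, and the scheme does not repair any node. We consider systematic codes, for which the repair of data nodes is a special case of evaluation.
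\end{remark}

\subsection{The Cut-Set Bound for Linear Functions}

The next bound allows nonlinear codes, nonlinear messages, and unequal downloads. Its proof combines the cut-set argument with the collision estimate behind the leftover hash lemma \cite{ill}.

\begin{lemma}\label{lem:lower}
Let $1\le h\le k\le d\le n$. For every storage code and every set $\cD$ of $d$ nodes, there is a $\Lambda\in\F^{h\times k}$ such that any messages from $\cD$ that determine $\Lambda x$ have total length at least $d(h\log Q-1)/(d-k+h)$ bits. In particular, the $(h,d)$-download is at least
\begin{equation*}
\frac{h-1/\log Q}{d-k+h}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $x$ be uniform, and let $J\subseteq\cD$ with $|J|=k-h$. Let $\tilde x$ be a copy of $x$ that is conditionally independent of $x$ given $c_J$. Shannon entropy is at least collision entropy, so Jensen's inequality gives
\begin{equation*}
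H(\Lambda x\mid c_J)\ge-\log\Pr[\Lambda x=\Lambda\tilde x]
\end{equation*}
for each $\Lambda$. Since $c_J$ takes at most $Q^{k-h}$ values, $\Pr[x=\tilde x]\le Q^{-h}$. Over a uniform $\Lambda$, the probability on the right therefore has mean at most $2Q^{-h}$. By Jensen's inequality again, $H(\Lambda x\mid c_J)$ has mean at least $h\log Q-1$. Fix a $\Lambda$ for which its average over $J$ is at least this large.

If node $j$ sends $b_j$ bits, then $\sum_{j\in\cD\setminus J}b_j\ge H(\Lambda x\mid c_J)$. Each $j\in\cD$ lies outside a fraction $(d-k+h)/d$ of the sets $J$, so averaging over $J$ proves the claim.
\end{IEEEproof}

\subsection{Gabidulin Codes}

Let $b_1,\dots,b_N\in\F_{q^m}$ be linearly independent over $\F_q$, and let $r<N$. The Gabidulin code \cite{gabidulin} with locators $b=(b_1,\dots,b_N)$ and redundancy $r$ is the set of $c\in\F_{q^m}^N$ with
\begin{equation}\label{eq:gab}
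\sum_{j=1}^N b_j^{q^i}c_j=0,\qquad i=0,\dots,r-1.
\end{equation}
It is MDS, i.e., it corrects any $r$ erasures. The \emph{skew Ye--Barg codes} of \cite{hpyw} are array codes whose rows lie in Gabidulin codes with different locators. A node is repaired by adding up rows whose locators differ only at that node.

\section{Array Codes for Functions with Coefficients in a Subfield}\label{sec:array}

To repair node $j$, one needs rows whose locators differ in the direction of the $j$-th unit vector. For a function with coefficient vector $\lambda$ over $\F_q$, we use rows whose locators differ in the direction $\lambda$. The following set of locators contains such rows for all $\lambda$.

\begin{construction}[Translation-closed locators]\label{con:array}
Let $\omega_1,\dots,\omega_n,\gamma_1,\dots,\gamma_r$ be a basis of $\F=\F_{q^{n+r}}$ over $\F_q$, and let $\cG$ be the $\F_q$-span of $\gamma_1,\dots,\gamma_r$. Set
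\begin{equation*}
\cB=\{b\in\F^n:\ b_j\in\omega_j+\cG\text{ for all }j\},\qquad \nu=\lcm(1,\dots,r+1).
\end{equation*}
The code consists of all arrays with rows indexed by $\cB\times[\nu]$ in which row $(b,v)$ lies in the Gabidulin code with locators $b$ and redundancy $r$.
\end{construction}

The entries of each $b\in\cB$ are linearly independent modulo $\cG$. Hence this is an $[n,k;\ell]$ MDS array code with $\ell=\nu q^{rn}$, and we encode each row systematically.

\begin{theorem}\label{thm:array}
Let $k\le d\le n$, and let $h$ divide $d-k$. For every $\Lambda\in\F_q^{h\times n}$, the function that returns $\Lambda c$ for each row $c$ of the code in Construction~\ref{con:array} has a $d$-helper scheme with download $h/(d-k+h)$.
\end{theorem}
\begin{IEEEproof}
Let $s=(d-k+h)/h$. Then $s\le r+1$, so $s$ divides $\nu$. Let $a_1=0\in\cG^h$, and arrange $\gamma_1,\dots,\gamma_{d-k}$ into row vectors $a_2,\dots,a_s\in\cG^h$. For $b\in\cB$ and $0\le v<\nu/s$, form the group of rows
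\begin{equation*}
(b+a_u\Lambda,\ vs+u),\qquad u\in[s].
\end{equation*}
Each map $b\mapsto b+a_u\Lambda$ permutes $\cB$, so the groups partition the rows. For each group, node $j$ sends the sum $\sigma_j$ of its $s$ symbols. The download is $1/s$, as claimed.

Let $c_1,\dots,c_s$ be the rows of a group, and let $y_u=\Lambda c_u$. Since $\Lambda$ has entries in $\F_q$, the checks \eqref{eq:gab} for $c_u$ read
\begin{equation}\label{eq:shifted}
\sum_{j=1}^n b_j^{q^i}c_{u,j}+\sum_{w=1}^h a_{u,w}^{q^i}\,y_{u,w}=0.
\end{equation}
Adding these over $u$ shows that $(\sigma_1,\dots,\sigma_n,y_2,\dots,y_s)$ lies in the Gabidulin code with redundancy $r$ and locators
\begin{equation*}
(b_1,\dots,b_n,\gamma_1,\dots,\gamma_{d-k}),
\end{equation*}
which are linearly independent over $\F_q$. Given $d$ of the $\sigma_j$, this codeword has $(n-d)+(d-k)=r$ erasures, so it can be recovered. Finally,
\begin{equation}\label{eq:last}
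y_1=\Lambda\sigma-(y_2+\dots+y_s).
\end{equation}
\end{IEEEproof}

The theorem covers all $d$ when $h=1$. If the rows of $\Lambda$ are unit vectors, the scheme repairs $h$ nodes. For $h\le k$ and $d\le n-h$, the bound \eqref{eq:cutset} thus shows that no systematic MDS array code has a smaller worst-case download for these functions.

\section{Scalar Codes for All Linear Functions}\label{sec:scalar}

We now allow coefficients from the whole alphabet. Equation \eqref{eq:shifted} writes a parity-check matrix as a part common to the group plus a multiple of $\Lambda$. A single scalar code with parity-check matrix $H$ admits such a decomposition for every row vector $\lambda$ and every column vector $\gamma$:
\begin{equation}\label{eq:translate}
T=H-\gamma\lambda,\qquad Tc=-\gamma\,(\lambda c)\quad\text{for all codewords }c.
\end{equation}
Traces will replace the sums over rows, and monomials in the entries of $T$ will replace the groups. The main point is that the entries of $\gamma$ can be made independent of these monomials, however $\lambda$ depends on $H$.

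\subsection{The Code Construction}

Let $\F$ have $Q$ elements and characteristic $p$, and let $\Tr$ be the trace to $\F_p$. Fix $\delta\in(0,1]$, and set $\eta=\delta/4$ and $D=\lceil 2r^2n/\eta\rceil$. Let $Z$ be an $r\times n$ matrix of indeterminates, and let $\cM_a$ be the set of monomials of degree at most $a$ in its entries. Then
\begin{equation}\label{eq:monomials}
\frac{|\cM_{D+r}|}{|\cM_D|}=\prod_{i=1}^r\Big(1+\frac{rn}{D+i}\Big)\le e^{\eta/2}\le1+\eta.
\end{equation}
Fix an integer $A\ge4$ with
\begin{equation}\label{eq:A}
\log(2n\,r!\,A)\le(1+\eta)\log(A/3).
\end{equation}
We call a polynomial in $\F_p[Z]$ \emph{small} if its degree is at most $D$ and its coefficients are residues of integers of absolute value less than $A$.

\begin{construction}[Scalar codes]\label{con:scalar}
Let $\Delta>D$ be an integer and $\zeta\in\F$. The code is the kernel of the $r\times n$ matrix $H$ with entries
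\begin{equation*}
H_{i,j}=\zeta^{\Delta^{(i-1)n+j-1}},
\end{equation*}
where $\zeta$ is chosen such that no nonzero small polynomial vanishes at $H$.
\end{construction}

Distinct monomials in $\cM_D$ become distinct powers of $\zeta$ with exponents below $\Delta^{rn}$. Hence any $\zeta$ of degree at least $\Delta^{rn}$ over $\F_p$ is suitable, and in any field at most $(2A)^{|\cM_D|}\Delta^{rn}$ elements are unsuitable. The minors of $Z$ are nonzero small polynomials, so the code is MDS. If $\Delta$ is a power of $p$, the checks have the form \eqref{eq:gab} with $q=\Delta^n$.

Let $k<d\le n$ and $\rho=d-k$. For a helper set $\cD$, put $E=[n]\setminus\cD$ and $e=|E|=r-\rho$. The $\rho\times r$ matrix
\begin{equation*}
M_\cD(Z)=\Big[\,-Z_{[r]\setminus[e],E}\,\adj(Z_{[e],E})\ \Big|\ \det(Z_{[e],E})\,I_\rho\,\Big]
\end{equation*}
eliminates the unavailable nodes. For $e=0$ it is the identity. Entry $(i,j)$ of $M_\cD(Z)Z$ is the determinant with rows $1,\dots,e,e+i$ and columns $E,j$ of $Z$. It is zero for $j\in E$. For $j\in\cD$ it is a signed sum of at most $r!$ monomials of degree at most $r$.

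We call a family $(\theta_\iota)$ in $\F$ \emph{$A$-independent} if a relation $\sum_\iota a_\iota\theta_\iota=0$ with integers $|a_\iota|<A$ forces all $a_\iota\equiv0\pmod p$.

\begin{lemma}\label{lem:gamma}
Let $Q>2^n(2A)^{r|\cM_D|}(D+r)$. For every $\lambda\in\F^{1\times n}$ there is a $\gamma\in\F^{r\times1}$ such that, with $T=H-\gamma\lambda$, the elements
\begin{equation*}
\theta^\cD_{\mu,i}=\mu(T)\,\big(M_\cD(T)\gamma\big)_i,\qquad\mu\in\cM_D,\ i\in[\rho],
\end{equation*}
are $A$-independent for every $\cD$ of size $d$.
\end{lemma}
\begin{IEEEproof}
Fix $\cD$ and a nontrivial choice of the integers in a relation. The left side of the relation has the form
\begin{equation*}
\sum_{i=1}^{\rho}P_i(H-\gamma\lambda)\,\big(M_\cD(H-\gamma\lambda)\gamma\big)_i,
\end{equation*}
with small polynomials $P_i$ that are not all zero. This is a polynomial in $\gamma$ of degree at most $D+r$. Its linear part is $\sum_iP_i(H)(M_\cD(H)\gamma)_i$, which does not involve $\lambda$. The coefficient of $\gamma_{e+i}$ in it is $P_i(H)\det(H_{[e],E})$, and this is nonzero whenever $P_i\ne0$.

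The relation therefore holds for at most a fraction $(D+r)/Q$ of all $\gamma$. There are at most $2^n(2A)^{r|\cM_D|}$ choices of $\cD$ and the integers, so some $\gamma$ satisfies none of the relations.
\end{IEEEproof}

Put $\psi(z)=\Tr(z)/p\in\mathbb{R}/\mathbb{Z}$. Let $\kappa=p$ if $p\le A$, and $\kappa=A/3$ otherwise.

\begin{lemma}\label{lem:density}
If $\theta_1,\dots,\theta_N$ are $A$-independent, then the set
\begin{equation*}
\cN=\{z\in\F:\ \|\psi(\theta_\iota z)\|\le1/(2A)\text{ for all }\iota\in[N]\}
\end{equation*}
has at most $\kappa^{-N}Q$ elements.
\end{lemma}
\begin{IEEEproof}
If $p\le A$, the $\theta_\iota$ are linearly independent over $\F_p$, and $\cN$ is given by the $N$ independent equations $\Tr(\theta_\iota z)=0$.

Let $p>A$. The Fej\'er kernel
\begin{equation*}
\Phi(x)=\sum_{|a|<A}\Big(1-\frac{|a|}{A}\Big)e^{2\pi\mathrm{i}ax}=\frac1A\Big(\frac{\sin\pi Ax}{\sin\pi x}\Big)^2
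\end{equation*}
is nonnegative, and it is at least $4A/\pi^2\ge A/3$ for $\|x\|\le1/(2A)$. Expand $\prod_\iota\Phi(\psi(\theta_\iota z))$ and average over $z\in\F$. By orthogonality of characters, only the terms with $\sum_\iota a_\iota\theta_\iota=0$ remain. By assumption this is only the term $a=0$, so the average is $1$. Markov's inequality gives the claim.
\end{IEEEproof}

\begin{theorem}\label{thm:scalar}
For all $n>k$ and $\delta\in(0,1]$ there is a $Q_0$ with $\log Q_0=(2r/\delta)^{O(rn)}$ such that the following holds. Over every finite field with at least $Q_0$ elements, Construction~\ref{con:scalar} gives a scalar MDS code whose $(1,d)$-download is at most
\begin{equation*}
\frac{1+\delta}{d-k}\qquad\text{for all }k<d\le n.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Take $\Delta=D+1$ and the least $A$ satisfying \eqref{eq:A}. Write the function as $y=\lambda c$, and choose $\gamma$ and $T$ by Lemma~\ref{lem:gamma}. Let $N=\rho|\cM_D|$, and let $\cN_\cD$ be the set of Lemma~\ref{lem:density} for the elements $\theta^\cD_{\mu,i}$.

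\emph{Multipliers:} Let $R=\lceil(\log Q+n)/(N\log\kappa)\rceil$, and draw $u_1,\dots,u_R\in\F$ independently and uniformly. For fixed $\cD$ and $y\ne0$, all $u_vy$ lie in $\cN_\cD$ with probability at most $\kappa^{-NR}\le2^{-n}/Q$. There are fewer than $2^nQ$ pairs $(\cD,y)$. Hence we can fix the $u_v$ such that, for every $\cD$,
\begin{equation}\label{eq:separate}
u_1y,\dots,u_Ry\in\cN_\cD\quad\Longrightarrow\quad y=0.
\end{equation}

\emph{Messages:} Divide $\mathbb{R}/\mathbb{Z}$ into $2n\,r!\,A$ intervals of equal length. For each $v\in[R]$ and $\mu\in\cM_{D+r}$, node $j$ reports the interval that contains $\psi(u_v\mu(T)c_j)$.

\emph{Correctness:} Suppose two codewords produce the same messages on $\cD$. Let $c$ be their difference and $y=\lambda c$. Then
\begin{equation*}
\|\psi(u_v\mu(T)c_j)\|\le\frac1{2n\,r!\,A}\qquad\text{for all }v\in[R],\ \mu\in\cM_{D+r},\ j\in\cD.
\end{equation*}
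By \eqref{eq:translate}, for $\mu\in\cM_D$ we have
\begin{equation*}
\theta^\cD_{\mu,i}\,y=-\sum_{j\in\cD}\mu(T)\big(M_\cD(T)T\big)_{i,j}\,c_j .
\end{equation*}
The right side is a signed sum of at most $n\,r!$ terms $\mu'(T)c_j$ with $\mu'\in\cM_{D+r}$ and $j\in\cD$. Since $\psi$ is additive, $\|\psi(\theta^\cD_{\mu,i}u_vy)\|\le1/(2A)$ for all $\mu,i,v$. Now \eqref{eq:separate} gives $y=0$, so the two codewords have the same function value.

\emph{Download:} A report takes at most $p$ values if $p\le A$, and at most $2n\,r!\,A$ values in any case. By \eqref{eq:A}, it costs at most $(1+\eta)\log\kappa$ bits. A node makes $R|\cM_{D+r}|$ reports. By \eqref{eq:monomials}, it sends at most
\begin{equation*}
(1+\eta)^2\,\frac{\log Q+n}{\rho}+|\cM_{D+r}|\log(2n\,r!\,A)
\end{equation*}
bits. As $(1+\eta)^2\le1+9\delta/16$, this is at most $(1+\delta)(\log Q)/\rho$ for large $Q$.

Finally, $|\cM_{D+r}|=\binom{D+r+rn}{rn}=(2r/\delta)^{O(rn)}$ and $\log A=O(\log(2n\,r!)/\delta)$. Thus all conditions on $Q$, including the existence of $\zeta$, hold once $\log Q\ge(2r/\delta)^{O(rn)}$.
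\end{IEEEproof}

For a fixed characteristic $p$ we may take $A\ge p$. The reports are then the traces themselves, so the scheme is $\F_p$-linear and decoding amounts to solving a linear system.

\subsection{A Lower Bound for Scalar Codes}

Theorem~\ref{thm:scalar} has the denominator $d-k$ instead of $d-k+1$ because it has no counterpart to \eqref{eq:last}. Part of this loss is unavoidable.

\begin{theorem}\label{thm:scalarlower}
Let $p$ be odd and $2\le k<d\le n$. For every scalar MDS code over $\F=\F_{p^\ell}$, there is a linear function for which every $d$-helper scheme with $\F_p$-linear messages has download at least $1/(d-k+\frac12)$.
\end{theorem}
\begin{IEEEproof}
Fix $\cD$ and a subset $J\subset\cD$ of size $k-2$. Call three of the other helpers $1,2,3$. On the two-dimensional subcode $c_J=0$, any two of $c_1,c_2,c_3$ are independent. After scaling the nodes, we thus have $c_3=c_1+c_2$ on this subcode. Consider the function $y=c_1-c_2$.

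The message of node $j$ is equivalent to the values $\Tr(sc_j)$ for $s$ in an $\F_p$-subspace $S_j\subseteq\F$. Let $b$ be the largest dimension of these subspaces. Each $\Tr(\tau y)$ with $\tau\in\F$ is a linear combination of the messages. Hence there are $\F_p$-linear maps $\varphi_j:\F\to S_j$ with
\begin{equation*}
\tau(c_1-c_2)=\sum_{j\in\cD\setminus J}\varphi_j(\tau)c_j
\end{equation*}
on the subcode. Let $U$ be the common kernel of the $d-k-1$ maps $\varphi_j$ with $j\in\cD\setminus(J\cup\{1,2,3\})$, and let $U'=U\cap\ker\varphi_3$. For $\tau\in U$, comparing coefficients gives
\begin{equation*}
\tau=\varphi_1(\tau)+\varphi_3(\tau),\qquad-\tau=\varphi_2(\tau)+\varphi_3(\tau).
\end{equation*}
So $2\tau=\varphi_1(\tau)-\varphi_2(\tau)$, which shows $U\subseteq S_1+S_2$. Likewise $U'\subseteq S_1\cap S_2$. Therefore
\begin{equation*}
2b\ge\dim U+\dim U'\ge\big(\ell-(d-k-1)b\big)+\big(\ell-(d-k)b\big),
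\end{equation*}
that is, $b/\ell\ge1/(d-k+\frac12)$.
\end{IEEEproof}

\section{Systematic Codes Approaching the Cut-Set Bound}\label{sec:systematic}

The function in Theorem~\ref{thm:scalarlower} is tailored to the code. To rule out such functions, we use a code that has many more coefficients than a function has. It is linear only over a subfield of index $m$, so it has on the order of $m^2$ coefficients over that subfield, while a function has on the order of $m$. In place of a set of locators closed under a group, we use a random ensemble that is invariant under all changes of basis of the data.

We need nearly invariant subspaces of a prescribed dimension. In this section, $\dim$ denotes dimension over $\F_q$.

\begin{lemma}\label{lem:invariant}
For all $N$ and $\eta>0$ there is a constant $C$ with the following property. Let $\K=\F_{q^{\ell_0}}$, let $\cE\subseteq\K$ have at most $N$ elements, and let $0\le\sigma\le\ell_0$ be an integer. Then there are $\F_q$-subspaces $S\subseteq S^+\subseteq\K$ such that $zS\subseteq S^+$ for all $z\in\cE$, and
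\begin{equation*}
\sigma-C\le\dim S\le\sigma,\qquad\dim S^+\le(1+\eta)\dim S.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $V_a$ be the span of all products of at most $a$ elements of $\cE$, with $V_0=\F_q$. Then $1\le\dim V_a\le(a+1)^N$. Choose $a_0$ with $(1+\eta)^{a_0}>(a_0+1)^N$, and put $C=(a_0+1)^N$. There is an $a<a_0$ with $\dim V_{a+1}\le(1+\eta)\dim V_a$.

If a subspace $U$ satisfies $\dim U+\dim V_a\le\ell_0$, then the number of quotients of a nonzero element of $U$ by a nonzero element of $V_a$ is at most
\begin{equation*}
(|U|-1)(|V_a|-1)<|\K|-1.
\end{equation*}
So $U\cap uV_a=0$ for some $u\ne0$. Repeating this gives a direct sum $S=\bigoplus_iu_iV_a$ with $\lfloor\sigma/\dim V_a\rfloor$ summands. Take $S^+=\sum_iu_iV_{a+1}$.
\end{IEEEproof}

\begin{construction}[Subfield-linear codes]\label{con:random}
Let $\K=\F_{q^{\ell_0}}$ and $\F=\F_{q^\ell}$ with $\ell=m\ell_0$, and identify $\F$ with $\K^m$. Draw $X\in\K^{rm\times km}$ uniformly at random, and encode $x\in\F^k$ as
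\begin{equation*}
c=Gx,\qquad G=\begin{bmatrix}I\\X\end{bmatrix}.
\end{equation*}
\end{construction}

\begin{theorem}\label{thm:main}
Fix $n>k$, a prime power $q$, and $\delta\in(0,1]$. There is an $m$ such that, with probability tending to $1$ as $\ell_0\to\infty$, Construction~\ref{con:random} gives a systematic MDS code whose $(h,d)$-download is at most
\begin{equation*}
\frac{h}{d-k+h}+\delta\qquad\text{for all }1\le h\le k\le d\le n.
\end{equation*}
All messages are $\F_q$-linear.
\end{theorem}
\begin{IEEEproof}
Put $\eta=\delta/(3k2^n)$, $b=\lceil(k+1)/\eta\rceil$, and $m=\lceil b/\eta\rceil$. The code is MDS if fewer than $2^n$ minors of $X$, each of order at most $km$, are nonzero. This fails with probability at most $2^nkm/|\K|$.

Since $h/(d-k+h)$ is nondecreasing in $h$, it suffices to treat matrices $\Lambda\in\F^{h\times k}$ of rank $h$. Fix $h$, $d$, and $\Lambda$, and let $w=(d-k+h)m$, so that $m\le w\le nm$.

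\emph{Change of basis:} Regard $\Lambda$ as an $hm\times km$ matrix over $\K$. Choose an invertible matrix $[P'\mid P'']$ over $\K$ with $\Lambda P'=0$ and $\Lambda P''=I$. Every data vector can be written as $x=P'x'+P''y$ with $y=\Lambda x$. The matrices $XP'$ and $XP''$ are independent and uniform. We condition on $XP'$, which fixes $GP'$.

For a helper set $\cD$, consider the row vectors $z\in\K^{nm}$ that are supported on the nodes in $\cD$ and satisfy $zGP'=0$. They form a $\K$-space of dimension at least $dm-(k-h)m=w$. Write $z=(z',z'')$ for the parts on the data nodes and on the parity nodes. Extend a basis of the subspace $z''=0$ to a basis of the whole space, and let $z_1,\dots,z_w$ be its first $w$ vectors. Then
\begin{equation}\label{eq:zc}
z_ic=\Gamma_iy,\qquad\Gamma_i=z_i'P''+z_i''XP''\in\K^{hm}.
\end{equation}
Let $z_1,\dots,z_{w_0}$ be those with $z_i''=0$. They satisfy $z_i'P'=0$. As $[P'\mid P'']$ is invertible, $\Gamma_1,\dots,\Gamma_{w_0}$ are fixed and linearly independent over $\K$. The vectors $z_i''$ with $i>w_0$ are linearly independent, so the corresponding $\Gamma_i$ are independent and uniform in $\K^{hm}$.

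\emph{Messages:} Let $\cE$ be the set of all entries of the $z_i$ for all $\cD$ of size $d$. It has at most $2^n(nm)^2$ elements. Apply Lemma~\ref{lem:invariant} with
\begin{equation*}
\sigma=\lfloor(1-\eta)h\ell/w\rfloor\le\ell_0 .
\end{equation*}
The resulting spaces $S,S^+$ do not depend on $XP''$, and $C$ does not depend on $\ell_0$. Let $\Tr$ now be the trace from $\K$ to $\F_q$. Each node multiplies each of its $m$ symbols from $\K$ by each element of a basis of $S^+$ and sends the traces. The number of $\F_q$-symbols it sends is at most
\begin{equation}\label{eq:firstpart}
m(1+\eta)\sigma\le\frac{h\ell}{d-k+h}.
\end{equation}
By \eqref{eq:zc} and $\cE S\subseteq S^+$, the messages from $\cD$ determine $\Tr(\tau y)$ for all $\tau\in U_w$, where
\begin{equation*}
U_i=S\Gamma_1+\dots+S\Gamma_i\subseteq\K^{hm},\qquad U_0=0.
\end{equation*}

\emph{Dimension of $U_w$:} Call an index $i$ \emph{bad} if $s\Gamma_i\in U_{i-1}$ for some nonzero $s\in S$. If $i$ is not bad, then $\dim U_i=\dim U_{i-1}+\dim S$. No index $i\le w_0$ is bad. For $i>w_0$, given $\Gamma_1,\dots,\Gamma_{i-1}$, at most $|S|\,|U_{i-1}|\le q^{w\sigma}$ of the $q^{h\ell}$ values of $\Gamma_i$ make $i$ bad. The conditional probability is thus at most $q^{-\eta h\ell}$. Consequently, at least $b$ indices are bad with probability at most
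\begin{equation*}
2^wq^{-b\eta h\ell}\le2^{nm}q^{-(k+1)h\ell}.
\end{equation*}
For each $h$ there are at most $2^nq^{kh\ell}$ pairs $(\cD,\Lambda)$, counting all sizes $d$. Hence, except with probability $k2^{n+nm}q^{-\ell}$, there are fewer than $b$ bad indices for all $h$, $\cD$, and $\Lambda$ simultaneously. Using $b/w\le\eta$, we then get for large $\ell_0$
\begin{equation*}
\dim U_w\ge(w-b)(\sigma-C)\ge(1-\eta)^2h\ell-w(C+1)\ge(1-3\eta)h\ell.
\end{equation*}

\emph{Remaining symbols:} The pairing $\Tr(\tau y)$ is nondegenerate. So for each $\cD$, at most $3\eta h\ell$ further $\F_q$-linear functionals are needed to determine $y$. By the MDS property, each of them is a sum of $\F_q$-linear functionals of the individual nodes in $\cD$. Every node appends its summands for all $\cD$ containing it. These are at most $2^n\cdot3\eta k\ell=\delta\ell$ symbols. Together with \eqref{eq:firstpart}, this proves the theorem.
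\end{IEEEproof}

Lemma~\ref{lem:lower} and Theorem~\ref{thm:main} determine the optimal bandwidth.

\begin{corollary}\label{cor:main}
Let $1\le h\le k\le d\le n$ with $k<n$, and let $q$ be a prime power. Let $\beta_\ell$ be the smallest $(h,d)$-download of a systematic $[n,k]$ MDS code over $\F_{q^\ell}$. Then
\begin{equation*}
\liminf_{\ell\to\infty}\ d\beta_\ell=\frac{hd}{d-k+h}.
\end{equation*}
\end{corollary}

\section{Discussion and Comparison of the Constructions}\label{sec:discussion}

Table~\ref{tab:comparison} lists the bandwidth for one function.

\begin{table}[ht]
\caption{Bandwidth, in node sizes, for evaluating one function from $d>k$ nodes.}
\label{tab:comparison}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l}
Scheme & Functions & Bandwidth & Node size in bits\\ \hline\hline
Decoding an RS code & all & $k$ & $O(\log n)$\\
MSR codes \cite{yebarg,tyb} & content of a node & $d/(d-k+1)$ & exponential in $n$ or larger\\
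Shutty--Wootters \cite{sw} & all linear & $O\big(n^2/((d-k)\log n)\big)$ & $\log n$\\ \hline
Construction~\ref{con:array} & coefficients in $\F_q$ & $d/(d-k+1)$ & $q^{O(rn)}$\\
Construction~\ref{con:scalar} & all linear & $(1+\delta)\,d/(d-k)$ & $(2r/\delta)^{O(rn)}$\\
Construction~\ref{con:random} & all linear & $d/(d-k+1)+d\delta$ & sufficiently large\\ \hline
Lemma~\ref{lem:lower} & all linear & at least $(1-1/\log Q)\,d/(d-k+1)$ & $\log Q$
\end{tabular}
\end{table}

Construction~\ref{con:array} is the only one of the three that meets the cut-set bound with equality. It serves $q^n$ coefficient vectors with $q^{O(rn)}$ rows, whereas one digit of the row index per function would need a number of rows that is doubly exponential in $n$.

Construction~\ref{con:scalar} is the closest to the setting of \cite{sw}, since it is scalar and handles all linear functions. When $d-k$ is proportional to $n$, it reduces the bandwidth bound by a factor of order $n/\log n$. Up to the terms in $\delta$ and $1/\log Q$, it is within a factor $1+1/(d-k)$ of the optimum over all codes. It also applies to prime fields. There we only prove that the messages determine the result, and we give no efficient decoder.

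Construction~\ref{con:random} is asymptotically optimal for all $h$ and $d$ at once, but it is not explicit. The scheme of \cite{sw} remains preferable when nodes are small.

\section{Conclusion}\label{sec:conclusion}

We have shown that, over large alphabets, a systematic MDS code can evaluate any $h$ linear functions of its data at the bandwidth needed to repair $h$ nodes, and that no code does better. The constructions start from the skew Ye--Barg codes of \cite{hpyw} and translate the parity checks in the direction of the function. This gave exact optimality for coefficients in a subfield and an explicit scalar code for arbitrary coefficients. A random subfield-linear code then gave the optimal constant.

Several questions remain. For scalar codes with linear messages in odd characteristic, the optimal download for $2\le k<d$ is only located between $1/(d-k+\frac12)$ and $1/(d-k)$. We do not know whether RS codes admit constant bandwidth for all linear functions, or whether any systematic MDS code of high rate does so with nodes of polynomial size. Finally, it would be useful to have an explicit version of Construction~\ref{con:random}.

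\end{document}
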